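\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Cent}{\mathrm{C}}

\begin{document}
\title{Frobenius--Schur indicators and doubles of complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group is called FSZ when all higher Frobenius--Schur indicators of modules over its Drinfel'd double are integers.
Iovanov, Mason and Montgomery showed that the symmetric groups are FSZ, and Etingof extended this to the complex reflection groups $G(r,1,n)$.
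We determine the field generated by these indicators for every finite complex reflection group.
For the exceptional groups it is $\Q$.
For $G(r,e,n)$ it is generated by the numbers $\cos(2\pi/d)$, where $d$ runs over those common divisors of $e$ and $n$ for which either $n\ge 3d$, or $n=2d$ and $d^2$ divides $e$.
This classifies the FSZ reflection groups.
In particular, we see that $G(5,5,15)$ and $G(25,25,10)$ are not FSZ, while every reflection group of rank less than $10$ is.
\end{abstract}

\tableofcontents

\section*{Introduction}

When an invariant of group representations turns out to depend only on their tensor products, it becomes available in other monoidal categories, and one can ask which of its properties travel with it.
The $m$-th Frobenius--Schur indicator of a representation $V$ is the trace of cyclic rotation on the invariants in $V^{\otimes m}$.
It was carried over to semisimple Hopf algebras by Linchenko and Montgomery \cite{LM} and by Kashina, Sommerh\"auser and Zhu \cite{KSZ}, and to pivotal categories by Ng and Schauenburg \cite{NS}.
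For representations of a finite group $G$ the indicators are integers. In general they are only cyclotomic integers.

Close to the classical case lies the monoidal centre of the category of representations of $G$, that is, the category of modules over the Drinfel'd double $\mathrm{D}(G)$.
Iovanov, Mason and Montgomery \cite{IMM} asked for which $G$ the indicators in this category are still integers, and they called such groups FSZ.
They found many FSZ groups, and also a group of order $5^6$ which is not FSZ.
Further failures are known among $p$-groups \cite{Keilberg} and among simple groups \cite{Schauenburg}.

For reflection groups the evidence has pointed towards integrality.
Guralnick and Montgomery \cite{GM} showed that every simple module over the double of a finite real reflection group has second indicator $1$.
Courter \cite{Courter} computed the higher indicators for small symmetric groups, and all symmetric groups were shown to be FSZ in \cite{IMM}.
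The result closest to ours is Theorem 2.1 of Etingof \cite{Etingof}: the wreath product $A\wr S_n$ is FSZ for every finite abelian group $A$.
This accounts for the groups $G(r,e,n)$ of Shephard and Todd \cite{ST} with $e=1$ and leaves the question open for general $e$.
We answer it for all finite complex reflection groups, and we do so by finding the field which the indicators generate.
To our knowledge, no reflection group was previously known to have an irrational indicator.

In Section~\ref{Roi} we review how the indicators of $\mathrm{D}(G)$ count solutions of the equations $x^m=(gx)^m=z$.
The question becomes whether the count changes when $z$ is replaced by another generator $z^b$ of the same cyclic group.
Section~\ref{Mgatc} puts coordinates on centralisers in a monomial group. As in \cite{Etingof}, the equations become linear once the permutation underlying $x$ is fixed.
Membership of $G(r,e,n)$ is one more linear condition, on the sum of the unknowns, and Section~\ref{Eoapop} finds the values that this sum can take.

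In Section~\ref{Cd} we show that each permutation contributes a function of $b$ whose period is $1$ or a common divisor of $e$ and $n$ of a special kind, which we call critical.
Then, in Section~\ref{Apot}, we detect every critical divisor by taking $g$ to lie over a product of two transpositions.
The group $G(5,5,15)$ serves as an illustration throughout.

We make no claim about signs. In particular, the conjecture that all indicators of $\mathrm{D}(S_n)$ are non-negative (see \cite{Courter,Schauenburg}) is not addressed.

The pieces are assembled in Section~\ref{Tfoarg}.
The indicators for $G(r,e,n)$ generate the compositum of the fields $\Q(\cos(2\pi/d))$ with $d$ critical, and the exceptional groups are all FSZ.

\section{Review of indicators}\label{Roi}

We work over the complex numbers. Let $G$ be a finite group.
Modules over $\mathrm{D}(G)$ are representations of the groupoid whose objects are the elements of $G$ and whose morphisms are conjugations.
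So a simple module $V(g,\chi)$ is given by an element $g\in G$ and an irreducible character $\chi$ of the centraliser $\Cent_G(g)$.
For $m\ge 1$ and $z\in \Cent_G(g)$, put
\[
N_m(g,z)=\#\{x\in G : x^m=(gx)^m=z\}\ .
\]
This is a class function of $z\in\Cent_G(g)$. By \cite{KSZ} (also see \cite{IMM}), the $m$-th indicator is
\begin{equation}\label{indicator}
\nu_m(V(g,\chi))=\frac{1}{|\Cent_G(g)|}\sum_{z\in \Cent_G(g)}N_m(g,z)\chi(z)\ .
\end{equation}
The reader may take this formula as the definition.
The substitutions $x\mapsto gx$ and $x\mapsto (gx)^{-1}$ give
\begin{equation}\label{symmetry}
N_m(g^{-1},z)=N_m(g,z)=N_m(g,z^{-1})\ ,
\end{equation}
so the various conventions about inverses all lead to \eqref{indicator}.

We write $\F(G)$ for the field generated by the numbers \eqref{indicator} for all $m$, $g$ and $\chi$.
Indicators are algebraic integers \cite{KSZ}, so $G$ is FSZ if and only if $\F(G)=\Q$.

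Let $M$ be any multiple of $|G|$.
For $b$ prime to $M$, let $\sigma_b$ be the automorphism of the $M$-th cyclotomic field which raises $M$-th roots of unity to the power $b$.
Here is the criterion of \cite{IMM}, stated for one automorphism at a time.

\begin{lemma}\label{criterion}
The automorphism $\sigma_b$ fixes $\F(G)$ pointwise if and only if $N_m(g,z^b)=N_m(g,z)$ for all $m\ge1$ and all commuting $g,z\in G$.
\end{lemma}
\begin{proof}
We have $\sigma_b(\chi(z))=\chi(z^b)$, and $z\mapsto z^b$ permutes $\Cent_G(g)$. So
\[
\sigma_b(\nu_m(V(g,\chi)))-\nu_m(V(g,\chi))=\frac{1}{|\Cent_G(g)|}\sum_{z}\bigl(N_m(g,z)-N_m(g,z^b)\bigr)\chi(z^b)\ .
\]
The functions $z\mapsto\chi(z^b)$ form a basis of the class functions on $\Cent_G(g)$, and the result follows.
\end{proof}

\begin{corollary}\label{product}
The field $\F(G\times H)$ is the compositum of $\F(G)$ and $\F(H)$.
\end{corollary}
\begin{proof}
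The counts for $G\times H$ are the products of a count for $G$ with a count for $H$, and $N_m(1,1)\neq0$ in every group.
So the condition of Lemma~\ref{criterion} holds for $G\times H$ if and only if it holds for both factors.
\end{proof}

The next observation is a version of the reductions used in \cite{IMM,Schauenburg}. It will dispose of the exceptional groups.

\begin{proposition}\label{smallorders}
Suppose $G$ has no element of order $64$, $81$, $144$, or $p^2$ with $p\ge5$ prime. Then $\F(G)=\Q$.
\end{proposition}
\begin{proof}
Take commuting $g,z$ and take $b$ prime to $|G|$.
We must show $N_m(g,z^b)=N_m(g,z)$.
Since $z$ and $z^b$ play symmetric roles, we can suppose $N_m(g,z)\ne0$; in particular, $z=y^m$ for some $y\in G$.
Let $d$ be the greatest common divisor of $m$ and the order of $z$.
For a prime $p$ dividing $d$, the $p$-part of the order of $y$ is the product of the $p$-parts of $m$ and of the order of $z$.
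So $d^2$ divides the order of $y$.
By hypothesis then, $d$ is not divisible by $8$, $9$, $12$ or any prime $p\geq 5$.
Hence $d\in\{1,2,3,4,6\}$ and $b\equiv\pm1\pmod d$.

By \eqref{symmetry} we can suppose $b\equiv 1 \pmod d$, so that $z^b=z^{1+mj}$ for some integer $j$.
The solutions counted by $N_m(g,z)$ or by $N_m(g,z^b)$ all commute with $z$, as does $g$.
So $x\mapsto xz^j$ is a bijection between the two sets of solutions.
\end{proof}

\section{Monomial groups and their centralisers}\label{Mgatc}

Fix positive integers $r,e,n$ with $e$ dividing $r$, and put $A=\Z/r$.
Let $\Omega$ be a free $A$-set with $n$ orbits and let $W$ be its group of automorphisms.
After choosing representatives $\omega_1,\dots,\omega_n$ for the orbits, we write $x=(\alpha,c)$, with $\alpha\in S_n$ and $c\in A^n$, for the element of $W$ defined by
\begin{equation}\label{coordinates}
x\omega_i=c_i\cdot\omega_{\alpha i}\ .
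\end{equation}
Identifying $A$ with the group of $r$-th roots of unity, we see that $W$ is the monomial group $G(r,1,n)$.
The group morphism
\[
\delta:W\to A\ ,\qquad \delta(\alpha,c)=\sum_i c_i\ ,
\]
does not depend on the choice of representatives, and
\[
G(r,e,n)=\{x\in W:\delta(x)\in eA\}\ .
\]
Until Section~\ref{Tfoarg}, the letter $G$ denotes this group.
We call an integer a \emph{unit} when it is prime to $|W|=r^nn!$.

Now take $z\in W$. If $b$ is a unit and $x^m=z^b$ then $x$ commutes with $z$, so we need coordinates on $\Cent_W(z)$.
The abelian group $A\times\Z$ acts on $\Omega$, with the generator of $\Z$ acting as $z$, and $\Cent_W(z)$ is the automorphism group of this action.
Let $I$ be the set of orbits.
For $i\in I$, let $L_i$ be the quotient of $A\times \Z$ which acts simply transitively on the orbit $i$, and let $z_i\in L_i$ be the element which acts as $z$.
As $A$ acts freely, it is a subgroup of $L_i$. The index $s_i$ is the number of $A$-orbits in $i$, so $\sum_i s_i=n$.

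Choose a point $\omega_i$ in each $i\in I$.
Formula \eqref{coordinates} now identifies the elements of $\Cent_W(z)$ with the pairs $(\alpha,c)$, where $c\in\prod_iL_i$ and $\alpha$ is a permutation of $I$ such that $L_{\alpha i}=L_i$ as quotients of $A\times\Z$.
When $z=1$ these are the previous coordinates.

\begin{lemma}\label{transfer}
For $x=(\alpha,c)\in\Cent_W(z)$, we have $\delta(x)=\sum_{i\in I}s_ic_i$.
\end{lemma}
\begin{proof}
Note that $s_ic_i$ does lie in $A$.
Choose a transversal $R_i$ of $A$ in $L_i$ which depends only on $L_i$, and compute $\delta$ using the representatives $t\cdot\omega_i$ with $t\in R_i$.
If $t'\in R_i$ represents $c_i+t$ then $t\mapsto t'$ is a permutation of $R_i$.
So the orbit $i$ contributes $\sum_{t}(c_i+t-t')=s_ic_i$.
\end{proof}

Suppose $g=(\tau,\gamma)$ and $x=(\alpha,c)$ lie in $\Cent_W(z)$, and put $\beta=\tau\alpha$.
Then $gx$ has permutation $\beta$ and coefficients $c_i+\gamma_{\alpha i}$.
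For any integer $a$, the equations $x^m=(gx)^m=z^a$ say that $\alpha^m=\beta^m=1$ and that
\begin{equation}\label{system}
\frac{m}{|P|}\sum_{i\in P}c_i=az_P\ ,\qquad \frac{m}{|Q|}\sum_{i\in Q}(c_i+\gamma_{\alpha i})=az_Q
\end{equation}
for all cycles $P$ of $\alpha$ and $Q$ of $\beta$.
Fixed points count as cycles, and $z_P$ denotes the common value of the $z_i$ for $i\in P$.

\begin{example}\label{ex1}
Take $r=e=5$, $n=15$ and $m=20$.
Let $z$ be the diagonal element with coefficient $0$ in the first ten places and $4$ in the last five.
Let $g=(\tau,\gamma)$ where $\tau=(1\ 2)(6\ 7)$, $\gamma_1=1$, $\gamma_6=-1$, and the other $\gamma_i$ are $0$.
Then $g$ and $z$ are commuting elements of $G(5,5,15)$.
All the indices $s_i$ are $1$ and $\Cent_W(z)=G(5,1,10)\times G(5,1,5)$.
For a unit $b$, the equations $x^{20}=(gx)^{20}=z^b$ require the last five places to form a single cycle of $\alpha$, with coefficients summing to $b$.
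So membership of $G(5,5,15)$ requires the first ten coefficients to sum to $-b$, although $b$ does not appear in their equations \eqref{system}.
\end{example}

\section{Equations on a pair of permutations}\label{Eoapop}

For a finite abelian group $L$ and an integer $j$, we put $L[j]=\{h\in L:jh=0\}$.
If $u$ and $v$ divide $m$ then
\begin{equation}\label{lattice}
\begin{aligned}
L[m/u]+L[m/v]&=L[m/\gcd(u,v)]\ ,\\
L[m/u]\cap L[m/v]&=L[m/\mathrm{lcm}(u,v)]\ ,\\
(m/u)L\cap(m/v)L&=(m/\gcd(u,v))L\ .
\end{aligned}
\end{equation}
Indeed, in each primary component of $L$, one of the two subgroups on the left contains the other.

\begin{proposition}\label{totals}
Let $\alpha$ and $\beta$ be permutations of a set $J$ with $k$ elements which generate a transitive group and satisfy $\alpha^m=\beta^m=1$.
Let $u$ and $v$ be the greatest common divisors of the cycle lengths of $\alpha$ and of $\beta$, respectively.
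Take $y\in L$ and $\gamma\in L^J$, put $\gamma_J=\sum_i\gamma_i$, and consider the equations
\[
\frac{m}{|P|}\sum_{i\in P}c_i=y\ ,\qquad \frac{m}{|Q|}\sum_{i\in Q}(c_i+\gamma_{\alpha i})=y
\]
for $c\in L^J$, where $P$ and $Q$ run over the cycles of $\alpha$ and $\beta$.
If $y\notin (m/u)L\cap(m/v)L$ then there is no solution.
Otherwise, the totals $h=\sum_ic_i$ of the solutions are precisely the elements $h\in L$ satisfying
\begin{equation}\label{twoequations}
\frac mu\,h=\frac ku\,y\ ,\qquad \frac mv\,(h+\gamma_J)=\frac kv\,y\ .
\end{equation}
\end{proposition}
\begin{proof}
Put $h_P=\sum_{i\in P}c_i$ and $h_Q=\sum_{i\in Q}(c_i+\gamma_{\alpha i})$.
Form the bipartite graph whose vertices are the cycles $P$ and $Q$, with an edge for each $i\in J$ joining the two cycles which contain $i$.
It is connected, by transitivity.
So its boundary map with coefficients in $L$ has as image all the $0$-chains of sum zero.
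It follows that a family $(h_P,h_Q)$ arises from some $c$ if and only if $\sum_Qh_Q=\sum_Ph_P+\gamma_J$. In that case $h=\sum_Ph_P$.

By \eqref{lattice}, there is a family $(h_P)$ with $(m/|P|)h_P=y$ for all $P$ if and only if $y\in(m/u)L$.
The sums of such families then form a coset of $\sum_PL[m/|P|]=L[m/u]$.
Since $(m/u)h_P=(|P|/u)y$, each of these sums satisfies the first equation of \eqref{twoequations}.
So they are all the solutions of that equation.
In the same way, a family $(h_Q)$ with $(m/|Q|)h_Q=y$ exists if and only if $y\in(m/v)L$, and then the possible sums are the $h'$ with $(m/v)h'=(k/v)y$.
Now put $h'=h+\gamma_J$.
\end{proof}

\begin{example}\label{ex2}
Continuing Example~\ref{ex1}, suppose $J$ is an orbit of $\langle\alpha,\tau\rangle$ which consists of $1$, $2$ and three fixed points of $\tau$.
Here $L=\Z/5$, $y=0$ and $\gamma_J=1$.
If $\alpha$ is a $5$-cycle on $J$ and $\beta$ has cycle lengths $1$ and $4$, then $u=5$ and $v=1$, and \eqref{twoequations} says $h=0$.
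If the two cycle types are interchanged, it says $h=-1$.
\end{example}

\section{Critical divisors}\label{Cd}

\begin{definition}\label{critical}
An integer $d>1$ is \emph{critical} for $(e,n)$ when it divides both $e$ and $n$, and either $n\ge3d$, or $n=2d$ and $d^2$ divides $e$.
\end{definition}

Fix $m\geq 1$ and commuting elements $g,z\in G$, and use the coordinates of Section~\ref{Mgatc} on $\Cent_W(z)$.
For a permutation $\alpha$ of $I$ and an integer $a$, let $N^\alpha(a)$ be the number of elements $x=(\alpha,c)$ of $\Cent_W(z)$ which lie in $G$ and satisfy $x^m=(gx)^m=z^a$.
For every unit $b$, we have
\begin{equation}\label{sumoveralpha}
N_m(g,z^b)=\sum_\alpha N^\alpha(b)\ .
\end{equation}

\begin{proposition}\label{period}
Suppose $N^\alpha(a_0)\ne0$ for some unit $a_0$.
Then there is a positive integer $d$, which is either $1$ or critical, such that $N^\alpha(a)=N^\alpha(a_0)$ if $a\equiv a_0\pmod d$ and $N^\alpha(a)=0$ otherwise.
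\end{proposition}
\begin{proof}
The hypothesis implies $\alpha^m=\beta^m=1$.
So $N^\alpha(a)$ counts the solutions $c$ of \eqref{system} for which $\sum_is_ic_i\in eA$.
This is an inhomogeneous linear system in the pair $(c,a)$, and its homogeneous part is obtained by deleting $\gamma$.
The integers $a$ for which the homogeneous system has a solution form a subgroup $d\Z$, with $d>0$ because it contains the order of $z$.
The asserted description of $N^\alpha$ holds for this $d$. We must show that $d$ is $1$ or critical.

We begin by computing $d$.
Call the orbits $J$ of $\langle\alpha,\beta\rangle$ on $I$ \emph{components}.
The data $L_i,z_i,s_i$ are constant on each component, and we denote them by $L_J,z_J,s_J$.
Let $k_J,u_J,v_J,\gamma_J$ be as in Proposition~\ref{totals}, and put
\[
w_J=\mathrm{lcm}(u_J,v_J)\ ,\qquad K_J=L_J[m/w_J]=L_J[m/u_J]\cap L_J[m/v_J]\ .
\]
Notice that $w_J$ divides both $m$ and $k_J$. The group
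\[
\bar A=A\Big/\Bigl(eA+\sum_Js_JK_J\Bigr)
\]
is cyclic of order dividing $e$.
Multiplication by $s_J$ induces a morphism $\delta_J:L_J\to\bar A$ which is zero on $K_J$.

As there is a solution for $a_0$, and $a_0$ is prime to the order of $z_J$, Proposition~\ref{totals} provides $t_J,t'_J\in L_J$ with $(m/u_J)t_J=z_J=(m/v_J)t'_J$. Put
\[
\eta_J=\frac{k_J}{u_J}\,t_J\ ,\qquad \eta'_J=\frac{k_J}{v_J}\,t'_J\ .
\]
Each of these satisfies both equations \eqref{twoequations} with $y=z_J$ and with $\gamma_J$ replaced by $0$.
In particular, $\eta_J-\eta_J'\in K_J$.
By Proposition~\ref{totals} again, the totals on $J$ of the solutions of the homogeneous form of \eqref{system} make up the coset $a\eta_J+K_J$.
Therefore $d$ is the order of the element
\[
\theta=\sum_J\delta_J(\eta_J)\in\bar A\ .
\]
It follows that $d$ divides $e$.

Next take an element $x$ counted by $N^\alpha(a_0)$, with total $h_J$ on $J$.
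Put $\xi_J=h_J-a_0\eta_J$ and $\xi'_J=\xi_J+\gamma_J$.
From \eqref{twoequations} we obtain
\begin{equation}\label{torsion}
\xi_J\in L_J[m/u_J]\ ,\qquad \xi'_J\in L_J[m/v_J]\ .
\end{equation}
Since $\delta(x)$ and $\delta(g)$ lie in $eA$, Lemma~\ref{transfer} gives
\begin{equation}\label{balance}
\sum_J\delta_J(\xi_J)=\sum_J\delta_J(\xi'_J)=-a_0\theta\ ,
\end{equation}
and this element also has order $d$.
It is the image in $\bar A$ of $\xi=\sum_Js_J\xi_J\in A$, and $m\xi=0$ by \eqref{torsion}.
So, for any component $J$, we have $w_J\xi\in A[m/w_J]\subseteq K_J$, whence $s_Jw_J\xi$ has image zero in $\bar A$.
Thus $d$ divides $s_Jw_J$, which divides $s_Jk_J$.
But $n=\sum_Js_Jk_J$.
So $d$ divides $n$, and $n/d$ is at least the number of components.

Suppose $d>1$. If there are three or more components then $d$ is critical, so suppose there are at most two.
Let $p$ be a prime dividing $d$, and use a subscript $p$ for the $p$-part of an integer or of a group element. Then $\theta_p$ has order $d_p>1$.
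If $(u_J)_p\ge (v_J)_p$ then $(\xi_J)_p\in K_J$ by \eqref{torsion}, so $J$ contributes nothing to the $p$-part of the first sum in \eqref{balance}.
Hence there is a component $J$ with $(u_J)_p<(v_J)_p$.
The second sum shows likewise that there is a component $J'$ with $(u_{J'})_p>(v_{J'})_p$.
So there are exactly two components, $n\geq 2d$, and
\[
-a_0\theta_p=\delta_J(\xi_J)_p=\delta_{J'}(\xi'_{J'})_p\ .
\]
By \eqref{torsion}, we have $(k_J/u_J)\xi_J\in K_J$ and $(k_{J'}/v_{J'})\xi'_{J'}\in K_{J'}$.
So $d_p$ divides both $k_J/u_J$ and $k_{J'}/v_{J'}$. Consequently
\[
\theta=\delta_J(\eta_J)+\delta_{J'}(\eta'_{J'})=\frac{k_J}{u_J}\,\delta_J(t_J)+\frac{k_{J'}}{v_{J'}}\,\delta_{J'}(t'_{J'})
\]
lies in $d_p\bar A$.
Write $\theta_p=d_p\phi$ with $\phi$ in the $p$-part of $\bar A$.
Then $\phi$ has order $d_p^2$, so $d_p^2$ divides $e$.
This holds for every prime $p$ dividing $d$. So $d^2$ divides $e$, and $d$ is critical.
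\end{proof}

\begin{corollary}\label{upper}
Let $b$ be a unit such that, for each critical $d$, we have $b\equiv\pm1\pmod d$; the sign may depend on $d$.
Then $\sigma_b$ fixes $\F(G)$ pointwise.
\end{corollary}
\begin{proof}
By \eqref{symmetry} and \eqref{sumoveralpha}, we have $2N_m(g,z^b)=\sum_\alpha\bigl(N^\alpha(b)+N^\alpha(-b)\bigr)$.
By Proposition~\ref{period}, each $N^\alpha$ either vanishes on all units or has a period which is $1$ or critical.
So each summand equals $N^\alpha(1)+N^\alpha(-1)$, and Lemma~\ref{criterion} applies.
\end{proof}

\begin{remark}
There are no critical divisors when $e$ and $n$ are coprime. For $e=1$, Corollary~\ref{upper} is the cyclic case of Etingof's theorem \cite{Etingof}.
\end{remark}

\section{A pair of transpositions}\label{Apot}

For the converse of Corollary~\ref{upper}, we need elements $g$ for which the different permutations $\alpha$ cannot compensate for one another.
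In this section we use the original coordinates on monomial groups, with coefficients in $A$.

Let $d\ge3$, let $n'\ge2d$ be a multiple of $d$, and let $f\in A$.
Define $g_f=(\tau,\gamma)\in G(r,1,n')$ by
\[
\tau=(1\ \ 2)(d+1\ \ d+2)\ ,\qquad \gamma_1=f\ ,\qquad\gamma_{d+1}=-f\ ,
\]
and $\gamma_i=0$ for all other $i$. Then $\delta(g_f)=0$.
For $\alpha\in S_{n'}$, let $X_\alpha$ be the set of $x=(\alpha,c)\in G(r,1,n')$ with $x^m=(g_fx)^m=1$.

\begin{lemma}\label{cosets}
\begin{itemize}
\item[(a)] If $X_\alpha$ is non-empty then $\delta$ maps it, with fibres of equal size, onto a coset $\varepsilon_\alpha f+T_\alpha$, where $T_\alpha$ is a subgroup of $A$ and $\varepsilon_\alpha\in\{0,1,-1\}$.
\item[(b)] Suppose $d(d-1)$ divides $m$ and $mf=0$. Then there is a permutation $\alpha_0$, preserving $\{1,\dots,d\}$, for which $X_{\alpha_0}$ is non-empty and the coset is $-f+A[m/d]$.
\end{itemize}
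\end{lemma}
\begin{proof}
(a) The vectors $c$ occurring in $X_\alpha$ form a coset of a subgroup of $A^n$, so the fibres have equal size.
Put $\beta=\tau\alpha$. By Proposition~\ref{totals}, the image is the sum, over the orbits $J$ of $\langle\alpha,\tau\rangle$, of the non-empty sets
\[
E_J=\{h\in A[m/u_J]\ :\ h+\gamma_J\in A[m/v_J]\}\ .
\]
If $J$ contains both transpositions of $\tau$, or neither, then $\gamma_J=0$ and $E_J$ is a subgroup.
Suppose $J$ contains just one.
By transitivity, each of $\alpha$ and $\beta$ has at most two cycles on $J$. As they differ there by a transposition, one of them is a single cycle, of length $k_J=|J|$.
If it is $\alpha$ then $v_J$ divides $u_J=k_J$, so $A[m/u_J]\subseteq A[m/v_J]$ and $E_J=A[m/k_J]$.
If it is $\beta$ then likewise $E_J=-\gamma_J+A[m/k_J]$.
Finally, either there is no orbit containing just one transposition, or there are two of them, with $\gamma_J=f$ and $\gamma_J=-f$.

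(b) Cut $\{1,\dots,n'\}$ into consecutive intervals of length $d$, and let $\rho$ rotate each interval forward by one step.
Take $\alpha_0=(1\ \ 2)\rho$, so that $\tau\alpha_0=(d+1\ \ d+2)\rho$.
All cycles of these two permutations have length $1$, $d-1$ or $d$, and the orbits $J$ are the intervals.
The triple $(u_J,v_J,\gamma_J)$ is $(1,d,f)$ on the first interval, $(d,1,-f)$ on the second, and $(d,d,0)$ on any others.
Since $f\in A[m]$, the set $E_J$ is $-f+A[m/d]$ on the first interval and $A[m/d]$ on the rest.
\end{proof}

\begin{proposition}\label{lower}
Let $d\geq 3$ be critical. There exist $m\geq1$ and commuting $g,z\in G$ such that
\[
N_m(g,z^b)<N_m(g,z)
\]
for every unit $b$ with $b\not\equiv\pm1\pmod d$.
\end{proposition}
\begin{proof}
Suppose first that $n\ge3d$. Put
\[
m=r(d-1)\ ,\qquad f=1\ ,\qquad n'=n-d\ .
\]
The element $m/d$ of $A$ has order $d$, and $A[m/d]=dA$.
Let $g$ be $g_f$ on the first $n'$ places and the identity on the last $d$.
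Let $z$ be diagonal, with coefficient $0$ in the first $n'$ places and $m/d$ in the last $d$.
Then $g$ and $z$ commute and $\delta(g)=\delta(z)=0$.

For a unit $b$, a solution in $W$ of $x^m=(gx)^m=z^b$ commutes with $z$.
So it is a pair $(x',x'')$, where $x'\in\bigcup_\alpha X_\alpha$ and where $x''\in G(r,1,d)$ has $m$-th power the scalar $bm/d$.
If $x''$ has a cycle of length $l$ with total $h$, then $l$ divides $m$ and $(m/l)h=bm/d$.
The left side is killed by $l$ while the right side has order $d$.
So $x''$ lies over a $d$-cycle, and the only other condition on it is $\delta(x'')\in b+dA$.
Each of these values of $\delta(x'')$ is taken $(d-1)!\,r^{d-1}$ times.
As $eA\subseteq dA$, we obtain
\begin{equation}\label{count}
N_m(g,z^b)=\kappa\sum_\alpha\#\{x'\in X_\alpha:\delta(x')+bf\in E\}\ ,
\end{equation}
where $\kappa=(d-1)!\,r^d/e$, where $E=dA$, and where $\alpha$ runs over $S_{n'}$.

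Suppose instead that $n=2d$ and $d^2$ divides $e$, and hence $r$. Put
\[
m=r(d-1)/d\ ,\qquad f=d\ ,\qquad n'=n\ .
\]
Now the element $m$ of $A$ has order $d$, and $A[m/d]=d^2A$.
Let $t$ be diagonal, with coefficient $1$ in the first $d$ places and $0$ in the last $d$, and take $g=g_f$ and $z=t^m$.
Again $g$ and $z$ commute and $\delta(g)=\delta(z)=0$.
The element $t$ is central in $\Cent_W(z)=G(r,1,d)\times G(r,1,d)$, and $\delta(t)=f$.
So the substitution $x=t^bx'$ yields \eqref{count} once more, this time with $\kappa=1$, with $E=eA$, and with $\alpha$ running over $S_d\times S_d$.

In both cases, the hypotheses of Lemma~\ref{cosets}(b) hold, $\alpha_0$ occurs in the sum, $E$ is a subgroup of $A[m/d]$, and $f$ has order $d$ modulo $A[m/d]$.
For each $\alpha$ in the sum with $X_\alpha$ non-empty, let $d_\alpha$ be the order of $f$ modulo $T_\alpha+E$; it divides $r$.
By Lemma~\ref{cosets}(a), the contribution of $\alpha$ to \eqref{count} is a positive constant $\lambda_\alpha$ when $b\equiv-\varepsilon_\alpha\pmod{d_\alpha}$ and is zero otherwise.
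Using \eqref{symmetry}, and square brackets for truth values, we have
\[
2N_m(g,z^b)=\sum_\alpha\lambda_\alpha\Bigl([\,b\equiv\varepsilon_\alpha \bmod d_\alpha\,]+[\,b\equiv-\varepsilon_\alpha \bmod d_\alpha\,]\Bigr)\ .
\]
If $\varepsilon_\alpha=0$ or $d_\alpha\le2$ then the summand does not depend on the unit $b$.
Otherwise it is $\lambda_\alpha$ for $b\equiv\pm1\pmod{d_\alpha}$ and zero for all other $b$.
So no summand is larger at $b$ than at $1$.
For $\alpha_0$ we can take $\varepsilon_{\alpha_0}=-1$, and we have $d_{\alpha_0}=d$. That summand is strictly smaller at $b$ than at $1$ when $b\not\equiv\pm1\pmod d$.
\end{proof}

\begin{example}\label{ex3}
Example~\ref{ex1} is the first case of this construction with $d=5$, and there $\kappa=24\cdot5^4$.
The permutations which contribute at $b=1$ but not at $b=2$ are those with two orbits $J$ of size five, where $\alpha$ and $\beta$ have cycle types $(1,4)$ and $(5)$ on the orbit containing $1,2$, and types $(5)$ and $(1,4)$ on the orbit containing $6,7$; compare Example~\ref{ex2}.
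There are $20$ ways to distribute the other six places.
On each orbit there are $12$ choices for $\alpha$ and $5^4$ for the coefficients.
So, in $G(5,5,15)$,
\[
N_{20}(g,z)-N_{20}(g,z^2)=24\cdot5^4\cdot20\cdot(12\cdot5^4)^2=69120\cdot5^{12}\ .
\]
\end{example}

\section{The field of a reflection group}\label{Tfoarg}

We need the following from Shephard and Todd \cite{ST}; also see \cite{LT}.
Every finite complex reflection group is a direct product of irreducible ones.
An irreducible one is isomorphic as a group to some $G(r,e,n)$ or to one of the exceptional groups $G_4,\dots,G_{37}$.
The algebra of polynomial invariants of an exceptional group is generated by homogeneous polynomials whose degrees belong to the list
\begin{equation}\label{degrees}
2,\ 4,\ 5,\ 6,\ 8,\ 9,\ 10,\ 12,\ 14,\ 18,\ 20,\ 24,\ 30,\ 42,\ 60\ .
\end{equation}

\begin{proposition}\label{main}
The field generated by the higher Frobenius--Schur indicators of the Drinfel'd double of $G(r,e,n)$ is
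\[
\F(G(r,e,n))=\Q\bigl(\cos(2\pi/d)\ :\ d\text{ is critical for }(e,n)\bigr)\ .
\]
For each exceptional complex reflection group the field is $\Q$.
For an arbitrary finite complex reflection group it is the compositum of the fields of the irreducible factors.
\end{proposition}
\begin{proof}
Both sides of the displayed equation lie in the $|W|$-th cyclotomic field.
The automorphism $\sigma_b$ fixes the right side pointwise if and only if $b\equiv\pm1\pmod d$ for each critical $d$; for $d=2$ this is no condition.
By Corollary~\ref{upper}, Proposition~\ref{lower} and Lemma~\ref{criterion}, the same is true of the left side. So the two fields are equal.

Now let $x$ be an element of an exceptional group, with an eigenvector for the eigenvalue $\lambda$ in the reflection representation.
Invariants separate orbits, so one of the homogeneous generators is non-zero at this vector.
It follows that the order of $\lambda$ divides one of the numbers \eqref{degrees}, a familiar fact from \cite{Springer}.
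None of those numbers is divisible by $16$, by $27$, or by the square of a prime $p\ge5$.
The order of $x$ is the least common multiple of the orders of its eigenvalues, so it is not divisible by any of these either.
Hence Proposition~\ref{smallorders} applies.

The last sentence is Corollary~\ref{product}.
\end{proof}

Since $\cos(2\pi/d)$ is rational just for $d\in\{1,2,3,4,6\}$, we can read off the classification.

\begin{corollary}\label{classification}
A finite complex reflection group fails to be FSZ if and only if it has an irreducible factor $G(r,e,n)$ such that $e$ and $n$ have a common divisor $d\notin\{1,2,3,4,6\}$ for which either $n\ge3d$, or $n=2d$ and $d^2$ divides $e$.
\end{corollary}

\begin{example}\label{ex4}
We have $\F(G(5,5,15))=\Q(\sqrt5)$, although this group is normal of index $5$ in the FSZ group $G(5,1,15)$.
The group $G(5,5,n)$ fails to be FSZ exactly for $n=15,20,25,\dots$.
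Every reflection group of rank at most $9$ is FSZ, while $G(25,25,10)$ is not.
Finally, $\F(G(d,d,3d))=\Q(\cos(2\pi/d))$ for all $d$, so the maximal real subfield of every cyclotomic field occurs.
\end{example}

\end{document}
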